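\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\UUFP}{\underline{\underline{\operatorname{FP}}}}
\newcommand{\uueg}{{\underline{\underline E}}G}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Low-dimensional finiteness conditions in Bredon cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an elementary amenable group of type Bredon-$\FP_2$ for the family of virtually cyclic subgroups is virtually cyclic. It is enough to assume the types $\FP_2$ and Bredon-$\FP_0$, which answers a question of von Puttkamer and Wu. The result holds for all groups built from linear groups by extensions and directed unions, and for this class it is best possible: we construct a (locally linear)-by-cyclic group of type Bredon-$\FP_1$ which is not virtually cyclic. For soluble groups we also replace the virtually cyclic subgroups by an arbitrary family of polycyclic subgroups containing the cyclic ones.
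\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much finiteness in Bredon cohomology is needed to force a group to be virtually cyclic. Let $\X$ be a family of subgroups of a group $G$, that is, a non-empty set of subgroups closed under conjugation and under passing to subgroups. The conditions Bredon-$\FP_n$ are the algebraic counterparts of having a classifying space $E_\X G$ with cocompact $n$-skeleton. For the family of virtually cyclic subgroups we denote this space by $\uueg$ and these conditions by $\UUFP_n$. Their study began with the conjecture of Juan-Pineda and Leary \cite{jpl} that only virtually cyclic groups have a finite model for $\uueg$.

Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite[Theorem 5.1, Corollary 5.8]{kmn} proved that a soluble, or elementary amenable, group of type $\UUFP_\infty$ is virtually cyclic if the centralizers of its elements of infinite order are of type $\FP_\infty$. Groves and Wilson \cite{gw} showed that type $\UUFP_0$ suffices for soluble groups. This also disposes of elementary amenable groups of type $\UUFP_\infty$, because elementary amenable groups of type $\FP_\infty$ are virtually soluble. Von Puttkamer and Wu \cite{vpw1,vpw2} showed that type $\UUFP_0$ suffices for several other classes, among them the finitely generated linear groups, and residually finite groups are treated in \cite{bcel}. The reduction from elementary amenable to soluble groups uses finiteness in all dimensions, and the following was left open.

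\begin{question}\label{question}\cite[Remark after Conjecture B]{vpw1}
Is every finitely presented elementary amenable group of type $\UUFP_0$ virtually cyclic?
\end{question}

\noindent Let $\LL$ be the smallest class of groups which contains all linear groups, over arbitrary fields, and is closed under extensions and directed unions. It contains all elementary amenable groups. Our main result answers Question \ref{question} for the whole of $\LL$.

\medskip\noindent{\bf Theorem \ref{main}.} {\sl Let $G\in\LL$ be of type $\FP_2$. If $G$ is the union of the conjugates of finitely many virtually cyclic subgroups, then $G$ is virtually cyclic. In particular, groups in $\LL$ of type $\UUFP_2$ are virtually cyclic.}

\medskip\noindent The dimension $2$ cannot be lowered.

\medskip\noindent{\bf Theorem \ref{sharp}.} {\sl There is a two-generator torsion-free (locally linear)-by-cyclic group of type $\UUFP_1$ which is not virtually cyclic.}

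\medskip\noindent Infinite finitely generated groups with finitely many conjugacy classes were constructed by Ivanov \cite[Theorem 41.2]{olshanskii} and Osin \cite{osin}, and further groups of type $\UUFP_0$ can be found in \cite{vpw2}. The point of Theorem \ref{sharp} is that the group lies in $\LL$. It has non-abelian free subgroups, and we do not decide whether an elementary amenable group of type $\UUFP_1$ must be virtually cyclic.

For soluble groups we also enlarge the family. Part (i) of the next result contains the theorem of Groves and Wilson, and part (ii) applies, for example, to the families of all virtually abelian and all virtually nilpotent subgroups.

\medskip\noindent{\bf Theorem \ref{families}.} {\sl Let $G$ be a virtually soluble group of type Bredon-$\FP_0$ for a family $\X$ containing all cyclic subgroups. Then some member of $\X$ has finite index in $G$, provided that one of the following holds:
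\begin{itemize}
\item[(i)] the members of $\X$ are virtually polycyclic;
\item[(ii)] $G$ is finitely generated and the members of $\X$ are locally virtually polycyclic;
\item[(iii)] $G$ is finitely generated and virtually nilpotent-by-polycyclic.
\end{itemize}}

\noindent The conclusion fails for a family of metabelian subgroups of a finitely generated soluble group, see Proposition \ref{metabelian}.

The proof of Theorem \ref{main} is reduced, by a theorem of Bieri and Strebel, to the case of an ascending HNN extension of a finitely generated group. In Section 4 we use an ordinal rank to push such an extension down to one with an infinite linear base, where conjugacy classes can be told apart in finite quotients. The group of Theorem \ref{sharp} is constructed in Section 5 as a limit of non-ascending HNN extensions. Sections 3, 4 and 5 are independent of each other.

\section{Bredon cohomology and coverings by conjugates}

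\noindent We use the conventions of \cite[Section 2]{kmn}. A Bredon module is a contravariant functor from the category of $G$-sets $G/H$, $H\in\X$, to abelian groups. The finitely generated free modules are the functors $G/H\mapsto\Z\Omega^H$, where $\Omega$ is a $G$-set with finitely many orbits and stabilizers in $\X$. The group $G$ is of type Bredon-$\FP_n$ if the constant module $\Z$ has a projective resolution which is finitely generated in dimensions at most $n$.

Type Bredon-$\FP_0$ means that there are $H_1,\dots,H_r\in\X$ such that every member of $\X$ is conjugate into some $H_i$; the proof of \cite[Lemma 2.3]{kmn} applies to any family. We call finitely many subgroups $H_1,\dots,H_r$ a \emph{covering} of $G$ if $G$ is the union of their conjugates. Thus, if $\X$ contains all cyclic subgroups, a group of type Bredon-$\FP_0$ has a covering by members of $\X$.

We shall use two observations without further comment. The image of a covering in a quotient group is a covering. If $G_0$ has finite index in $G$, then the subgroups $G_0\cap xH_ix^{-1}$, with $x$ running through a transversal of $G_0\backslash G$, are a covering of $G_0$.

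\begin{lemma}\label{fpn}
If the members of $\X$ are virtually polycyclic and $G$ is of type Bredon-$\FP_n$, where $n\leq\infty$, then $G$ is of type $\FP_n$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2]{kmn}. For $H\in\X$ the $\Z G$-module $\Z[G/H]$ is of type $\FP_\infty$. Evaluation at $G/1$ therefore gives a resolution of $\Z$ whose terms in dimensions at most $n$ are of type $\FP_\infty$, and the claim follows by dimension shifting.
\end{proof}

\begin{lemma}\label{fp1}
Let $G$ be a finitely generated torsion-free group with cyclic subgroups $C_1,C_2$ such that every non-trivial element fixes exactly one point of $G/C_1\sqcup G/C_2$. Then $G$ is of type $\UUFP_1$.
\end{lemma}

\begin{proof}
Take a Cayley graph of $G$, add the cosets $gC_i$ as new vertices, and join $g$ to $gC_i$ for all $g$ and $i$. The resulting graph $X$ is connected and has finitely many orbits of cells, all with cyclic stabilizers. A non-trivial virtually cyclic subgroup $H$ is cyclic, so $X^H$ is a point. Hence $C_1(X^H)\to C_0(X^H)\to\Z\to0$ is exact for every virtually cyclic $H$. This is a finite presentation of the constant module.
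\end{proof}

\section{Soluble groups}

\noindent In this section we need the theorem of Jategaonkar \cite{jategaonkar} and Roseblade \cite{roseblade} that finitely generated abelian-by-polycyclic groups are residually finite.

\begin{lemma}\label{abelianbypoly}
Every covering of a finitely generated abelian-by-polycyclic group has a member of finite index.
\end{lemma}

\begin{proof}
Let $A$ be an abelian normal subgroup of $G$ with $G/A$ polycyclic. We use induction on the derived length of $G/A$, so we may assume the statement for all subgroups of $G/A$; it is trivial for them if $G=A$.

Suppose that $H_1,\dots,H_r$ is a covering by subgroups of infinite index. Pass to the intersection of all conjugates of those $H_iA$ which have finite index. We may then assume that $H_iA=G$ for $i\leq s$, and that $H_iA$ has infinite index for $i>s$.

Let $i\leq s$. Then $H_i\cap A$ is normal in $G$ and has infinite index in $A$. As $G/(H_i\cap A)$ is residually finite, there is a normal subgroup $B_i$ of $G$ with $H_i\cap A\leq B_i\leq A$ and $r<|A:B_i|<\infty$. The subgroup $H_iB_i$ has finite index in $G$, and each of its conjugates meets $A$ in $B_i$. Let $L$ be the intersection of all these conjugates, for all $i\leq s$.

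Since $LA/A$ has finite index in $G/A$, the inductive hypothesis gives an element $g\in L$ lying in no conjugate of any $H_iA$ with $i>s$. For $a\in A$ the element $ga$ therefore lies in a conjugate of some $H_iB_i$ with $i\leq s$. This conjugate contains $g$, so $a\in B_i$. Thus $A$ is a union of at most $r$ subgroups of finite index greater than $r$, which is impossible.
\end{proof}

\begin{prop}\label{nilpotentbypoly}
Every covering of a finitely generated nilpotent-by-polycyclic group has a member of finite index.
\end{prop}

\begin{proof}
Let $N$ be a nilpotent normal subgroup with $G/N$ polycyclic, and let $H$ have infinite index in $G$. Put $G_0=G$ and $G_{k+1}=H(N\cap G_k)'$. By induction $N\cap G_k\leq(H\cap N)\gamma_{k+1}(N)$, so $G_k=H$ for large $k$. Hence there is a $k$ such that $G_k$ has finite index in $G$ and $G_{k+1}$ does not. Write $G(H)=G_k$.

Suppose that $H_1,\dots,H_r$ is a covering by subgroups of infinite index. Choose a normal subgroup $G_*$ of finite index contained in every $G(H_i)$, and put $D=(N\cap G_*)'$. Then $D$ is normal in $G$ and every $H_iD$ has infinite index. So the abelian-by-polycyclic group $G_*/D$ has a covering by subgroups of infinite index, contrary to Lemma \ref{abelianbypoly}.
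\end{proof}

\begin{cor}\label{soluble}
Let $H_1,\dots,H_r$ be a covering of a soluble group $G$. Suppose that the $H_i$ are polycyclic, or that $G$ is finitely generated and the $H_i$ are locally polycyclic. Then $G$ is polycyclic and some $H_i$ has finite index.
\end{cor}

\begin{proof}
Let $A$ be the last non-trivial term of the derived series. By induction $G/A$ is polycyclic. If the $H_i$ are polycyclic, then the subgroups $H_i\cap A$ are finitely generated and generate $A$ as a $G/A$-module. So $G$ is finitely generated in both cases. By Lemma \ref{abelianbypoly} some $H_i$ has finite index. This $H_i$ is finitely generated and hence polycyclic, and so is $G$.
\end{proof}

\noindent Finite generation is needed in the second case: if $t$ acts on $\Q$ as multiplication by $2$, then $\Q$ and $\langle t\rangle$ are a covering of $\Q\rtimes\langle t\rangle$. Some condition on the subgroups is needed as well.

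\begin{prop}\label{metabelian}
There is a three-generator soluble group with a covering by two metabelian subgroups of infinite index.
\end{prop}

\begin{proof}
Define words in the alphabet $\{1,-1\}\subseteq\F_3$ by $U_0=1$, $V_0=-1$ and
$$U_n=U_{n-1}^{e}V_{n-1}^{e}U_{n-1}^{2e},\qquad V_n=U_{n-1}^{e}V_{n-1}^{2e}U_{n-1}^{e},\qquad\text{where } e=(3^n)!.$$
We call $U_n$ and $V_n$ the $n$-blocks. They are distinct and have the same length $l_n$. Let $\omega:\Z\to\{1,-1\}$ be the sequence which reads $U_nU_n$ on $[-l_n,l_n-1]$ for every $n$. It is a concatenation of $n$-blocks starting at the multiples of $l_n$.

Call a function on $\Z$ \emph{local} if, for some $r$, its value at $j$ depends only on the word $\omega(j-r)\cdots\omega(j+r)$. In the sequence of $(n-1)$-blocks, the pair $U_{n-1}V_{n-1}$ occurs once in each $n$-block, always at the same place, and nowhere else. By induction the residue of $j$ modulo $l_n$ is therefore a local function. In particular the group $M$ of local functions $\Z\to\F_3$ is infinite.

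The group $S$ of products of translates of $\omega$ acts on $M$ by multiplication, and the shift $t$ acts by $(ty)(j)=y(j+1)$. The group $Q=S\rtimes\langle t\rangle$ is generated by $\omega$ and $t$, and $S$ spans $M$. So $G=M\rtimes Q$ has three generators. The subgroups $MS$ and $Q$ are metabelian and have infinite index. To see that they are a covering it suffices to show that $(q-1)M=M$ for all $q\in Q\smallsetminus S$, and we may assume that $q=st^k$ with $s\in S$ and $k>0$.

Given $f\in M$, we have to find a local solution $y$ of $y(j+k)=s(j)(y(j)+f(j))$. Under this recurrence the vector $v_j=(y(j),\dots,y(j+k-1))$ is taken to $v_{j+1}$ by a permutation of $\F_3^k$ which is a local function of $j$. Both $(n-1)$-blocks begin and end with $U_{n-2}$. So, for large $n\geq k$, the product of these permutations across an $(n-1)$-block depends only on which of the two blocks it is. Its order divides $(3^n)!$, and hence the product across an $n$-block is trivial. The solution with $v_0=0$ thus has $v_j=0$ whenever $l_n$ divides $j$, so it is local.
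\end{proof}

\section{Ascending HNN extensions}

\noindent We first record two obstructions to a covering by virtually cyclic subgroups. The first is the argument of \cite[Lemma 2.4]{vpw1}, and an analogue of the second for cyclic subgroups appears in \cite[Section 2]{bcel}.

\begin{lemma}\label{nonascending}
Let $G=\langle H,t\mid tat^{-1}=\theta(a),\ a\in A\rangle$ be an HNN extension in which $A$ and $\theta(A)$ are both proper subgroups of $H$. Then $G$ has no covering by virtually cyclic subgroups.
\end{lemma}

\begin{proof}
Let $\phi(g)$ be the exponent sum of $t$ in $g$ and $\ell(g)$ the translation length of $g$ on the Bass--Serre tree. Where it is defined, the ratio $|\phi(g)|/\ell(g)$ is unchanged by conjugation and by taking non-zero powers. It therefore takes at most one value on the conjugates of a virtually cyclic subgroup. For $a\in H\smallsetminus A$, $b\in H\smallsetminus\theta(A)$ and $n\geq1$, the word $t^{-1}bt^{n+1}a$ is cyclically reduced and has ratio $n/(n+2)$.
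\end{proof}

\begin{lemma}\label{resfinite}
Let $G$ be residually finite and let $\phi:G\to\Z$ be an epimorphism with infinite kernel $S$. Then $G$ has no covering by virtually cyclic subgroups.
\end{lemma}

\begin{proof}
Suppose that $V_1,\dots,V_r$ is such a covering. If $\phi(V_i)\neq0$ then $V_i\cap S$ is finite; let $b$ be the sum of the orders of these finite groups. For $k\neq0$ the set $\phi^{-1}(k)$ consists of at most $b$ conjugacy classes.

As $S$ is infinite, there are normal subgroups $N_0>N_1>\dots>N_{b+1}$ of finite index in $G$ and elements $s_j\in(S\cap N_j)\smallsetminus N_{j+1}$ for $0\leq j\leq b$. Choose $g\in N_{b+1}$ with $\phi(g)\neq0$. Then $s_jg\in N_j\smallsetminus N_{j+1}$. These $b+1$ elements are pairwise non-conjugate and have the same image under $\phi$, a contradiction.
\end{proof}

\noindent We filter $\LL$ in the way that is usual for elementary amenable groups \cite{chou,klm}. Let $\LL_0$ consist of the trivial group. Let $\LL_{\alpha+1}$ consist of the groups having a normal subgroup which is locally in $\LL_\alpha$ and has linear quotient. At limit ordinals take unions. By induction these classes are closed under subgroups and increase with $\alpha$. Their union is closed under directed unions, and induction on the level of the quotient shows that it is closed under extensions. So the union is $\LL$. It contains the elementary amenable groups, since these are built from finite and abelian groups by extensions and directed unions \cite{chou}.

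For a finitely generated $H\in\LL$ let $\delta(H)$ be the least $\alpha$ such that $H$ is virtually in $\LL_\alpha$. This ordinal does not increase on passing to a finitely generated subgroup, and it is unchanged on passing to a subgroup of finite index.

\begin{lemma}\label{rank}
Let $H\in\LL$ be finitely generated and infinite. There is a representation $\rho:H\to\GL_n(k)$ over a field $k$ under which every subgroup of $H$ isomorphic to $H$ has infinite image.
\end{lemma}

\begin{proof}
The ordinal $\delta(H)$ is neither zero nor a limit, say $\delta(H)=\beta+1$. Some subgroup of finite index has a linear representation whose kernel is locally in $\LL_\beta$. Let $\rho$ be the induced representation of $H$. Its kernel is again locally in $\LL_\beta$. If $L\leq H$ is finitely generated and $\rho(L)$ is finite, then $\delta(L)=\delta(L\cap\ker\rho)\leq\beta$, so $L$ is not isomorphic to $H$.
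\end{proof}

\begin{prop}\label{linearquotient}
Let $H\in\LL$ be finitely generated and infinite, and let $\theta$ be an injective endomorphism of $H$. Then $H$ has a normal subgroup $N$ such that $\theta^{-1}(N)=N$ and $H/N$ is infinite and linear.
\end{prop}

\begin{proof}
Take $\rho$ from Lemma \ref{rank}, with $k$ algebraically closed. The homomorphisms $H\to\GL_n(k)$ form an affine algebraic set. Let $Z_j$ be the Zariski closure in this set of $\{\rho\theta^i\mid i\geq j\}$. Killing a given element of $H$ is a closed condition, so
$$N_j:=\bigcap_{i\geq j}\ker(\rho\theta^i)=\bigcap_{\psi\in Z_j}\ker\psi.$$
The $Z_j$ form a descending chain, so $Z_j=Z_{j+1}$ for some $j$. Put $N=N_j$. Then $\theta^{-1}(N)=N_{j+1}=N$. The group $H/N$ maps onto $\rho(\theta^j(H))$, which is infinite because $\theta^j(H)\cong H$.

Finally, $H/N$ embeds in $\GL_n(k[Z_j])$. The coordinate ring $k[Z_j]$ embeds in the product of the function fields of the finitely many irreducible components of $Z_j$, and these embed in a common extension field of $k$. Hence $H/N$ is linear.
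\end{proof}

\noindent Borisov and Sapir \cite[Theorem 1.6]{borisovsapir} proved that every ascending HNN extension of a finitely generated linear group is residually finite. They use a theorem of Hrushovski, a proof of which is published in \cite{varshavsky}.

\begin{cor}\label{ascending}
An ascending HNN extension of a finitely generated infinite group in $\LL$ has no covering by virtually cyclic subgroups.
\end{cor}

\begin{proof}
Let the extension be given by $\theta:H\to H$, and take $N$ from Proposition \ref{linearquotient}. Then $\theta$ induces an injective endomorphism of $H/N$, and our group maps onto the corresponding ascending HNN extension. That group is residually finite and maps onto $\Z$ with a kernel containing $H/N$. So Lemma \ref{resfinite} applies to it.
\end{proof}

\section{Conjugacy classes}

\noindent We now construct a group in $\LL$ with two conjugacy classes of maximal cyclic subgroups. We start from a free group, written as an HNN extension, and alternately enlarge the base group and the associated subgroups. This is a folding sequence in the sense of Dunwoody \cite{dunwoody}. The idea of keeping larger and larger pieces of the kernel of a map to $\Z$ intact is also used in \cite{oos}.

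An action on a tree is \emph{acylindrical} if, for some $\kappa$, no non-trivial element fixes a path of length $\kappa$. A subgroup $A\leq K$ is \emph{isolated} if $g^n\in A$ with $g\in K$, $n\geq1$ implies $g\in A$. A non-trivial element is \emph{primitive} if it is not a proper power. In a torsion-free hyperbolic group every non-trivial element is a power of a primitive element, unique up to inversion, and a primitive element generates a malnormal subgroup. A group has a \emph{quasiconvex hierarchy} if it is built from trivial groups by finitely many amalgamated products and HNN extensions, each over a finitely generated subgroup which is undistorted in the resulting group. We use the following results.

\begin{itemize}
\item[(H1)] Suppose that an amalgamated product or HNN extension of hyperbolic groups over quasiconvex subgroups acts acylindrically on its Bass--Serre tree. Then it is hyperbolic and its vertex groups are quasiconvex \cite{bf,kapovich2}.
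\item[(H2)] A torsion-free hyperbolic group with a quasiconvex hierarchy is virtually special, and hence linear \cite[Theorem 13.3]{wise}, \cite{haglundwise}.
\item[(H3)] Every non-cyclic subgroup of a torsion-free hyperbolic group $K$ contains a free group of rank two which is malnormal and quasiconvex in $K$ \cite[Theorem C]{kapovich1}.
\item[(H4)] Let $A,E$ be quasiconvex subgroups of a hyperbolic group, with $E$ malnormal and $A\cap E=1$. There is a constant $c$ such that $\langle A,F\rangle$ is quasiconvex whenever $F\leq E$ is quasiconvex and has no non-trivial element of length less than $c$ \cite[Theorem 2]{gitik}.
\end{itemize}

\noindent By a \emph{stage} we mean an HNN extension
$$\Gamma=\langle K,t\mid tat^{-1}=\sigma(a),\ a\in A\rangle,\qquad B=\sigma(A),$$
with the following properties:
\begin{itemize}
\item[(1)] $K$ is torsion-free and hyperbolic, and has a quasiconvex hierarchy;
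\item[(2)] $A$ and $B$ are proper, isolated, quasiconvex subgroups of $K$;
\item[(3)] $\Gamma$ acts acylindrically on its Bass--Serre tree $T$.
\end{itemize}
We write $\phi:\Gamma\to\Z$ for the exponent sum of $t$. By (H1), a stage is torsion-free and hyperbolic. Moreover $K$ is isolated in $\Gamma$. Indeed, if $g^n\in K$ then $g$ fixes a vertex of $T$, and $g^n$ fixes the path from there to the base vertex. By (2), $g$ fixes the edges of this path one after another.

Condition (3) can be checked as follows. An \emph{annulus of length $m$} consists of non-trivial elements $\gamma_1,\gamma_1',\dots,\gamma_m,\gamma_m'$ of $K$, signs $\epsilon_1,\dots,\epsilon_m$ and elements $h_1,\dots,h_{m-1}$ of $K$ such that
$$\gamma_j'=\sigma^{\epsilon_j}(\gamma_j),\qquad\gamma_{j+1}=h_j\gamma_j'h_j^{-1},$$
where $h_j\notin B$ if $(\epsilon_j,\epsilon_{j+1})=(1,-1)$, and $h_j\notin A$ if $(\epsilon_j,\epsilon_{j+1})=(-1,1)$. We refer to $(\gamma_j,\gamma_j')$ as its $j$-th step. By Britton's lemma, a non-trivial element fixes a path of length $m$ in $T$ if and only if there is an annulus of length $m$. So (3) says that annuli have bounded length.

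\begin{lemma}\label{lengthen}
Let $\Gamma$ be a stage. Then $\Gamma$ is also a stage with stable letter $t$, base group $\widetilde K=\langle K,tKt^{-1}\rangle$ and associated subgroups $K$ and $tKt^{-1}$.
\end{lemma}

\begin{proof}
We have $\widetilde K=K*_BtKt^{-1}$, and comparing presentations shows that $\Gamma$ is the stated HNN extension. The Bass--Serre tree of the amalgam is a subtree of $T$. So (H1) gives (1) and the quasiconvexity in (2). Both factors are proper, and they are isolated in $\Gamma$.

The edges of the new tree $\widetilde T$ are the cosets of $K$, that is, the vertices of $T$. Adjacent vertices $gK$ and $gtK$ of $T$ correspond to edges of $\widetilde T$ with the common endpoint $g\widetilde K$. If a non-trivial element fixes two edges of $\widetilde T$, then the corresponding vertices of $T$ are at distance less than $\kappa$. The two edges then lie on a path of length at most $\kappa$. This proves (3).
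\end{proof}

\noindent We call this operation \emph{lengthening}. After a lengthening we have $K=A*_CB$, where $C=A\cap B$ is proper and isolated in both factors, and $K$ acts acylindrically on the tree $Y$ of this amalgam. After $m\geq2$ lengthenings, $C$ contains the conjugates of the original base group by $t,t^2,\dots,t^{m-1}$. So any finite subset of $\ker\phi$ can be conjugated into $C$ by a power of $t$ after enough lengthenings. An element of $K$ will be called \emph{elliptic} or \emph{loxodromic} according to whether or not it fixes a vertex of $Y$.

\begin{lemma}\label{generic}
Let $\Gamma$ be a lengthened stage and let $k\geq1$. There are a vertex $o\in Y$, a number $\lambda\geq1$ and elements $g_1,\dots,g_k\in K$ with the following properties, where $I_i=[o,g_io]$ and $F=\langle g_1,\dots,g_k\rangle$.
\begin{itemize}
\item[(a)] Every element of $A\cup B$ moves $o$ by at most $\lambda$, and every $I_i$ has length at least $100\lambda$.
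\item[(b)] For $h\in K$, the intersection $I_i\cap hI_j$ has length at most $\lambda$ unless $i=j$ and $h=1$.
\item[(c)] $\langle A,F\rangle$ and $\langle B,F\rangle$ are quasiconvex in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Being proper and isolated, $C$ has infinite index in $A$ and in $B$. So $K$ has a non-cyclic free subgroup acting freely on $Y$. By (H3) there is a malnormal quasiconvex free subgroup $E=\langle\alpha,\beta\rangle$ of rank two acting freely on $Y$. Let $Y_E$ be its minimal subtree and let $o\in Y_E$.

Let $\kappa$ be an acylindricity constant for $Y$. The number $\nu$ of $E$-orbits of oriented paths of length $\kappa$ in $Y_E$ is finite. Suppose that $Y_E\cap hY_E$ contains a path of length $\kappa+\nu^2$. Then one of its subpaths of length $\kappa$ is carried to another both by an element of $E$ and by an element of $hEh^{-1}$. These two elements are equal by acylindricity, so $h\in E$ by malnormality.

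For large $n$ put
$$g_i=\alpha\beta^{in+1}\alpha\beta^{in+2}\cdots\alpha\beta^{in+n}.$$
These are positive words of length at least $n^2$. A word occurring at two different places among them contains no subword $\alpha\beta^j\alpha$, so it has length $O(n)$. The tree $Y_E$ is equivariantly quasi-isometric to the Cayley graph of $E$. Hence the intersections in (b) have length $O(n)$ for $h\in E$, and by the last paragraph they have bounded length for $h\notin E$. The lengths of the $I_i$ grow quadratically, and $A$ and $B$ fix vertices. So (a) and (b) hold with $\lambda$ a fixed multiple of $n$. The length of a shortest non-trivial element of $F$ tends to infinity with $n$, and (c) follows from (H4).
\end{proof}

\noindent Fix such elements. Consider a finite or bi-infinite word
$$\cdots a_{j-1}\,g_{i_j}^{\epsilon_j}\,a_j\,g_{i_{j+1}}^{\epsilon_{j+1}}\cdots$$
with \emph{coefficients} $a_j\in A\cup B$. It is \emph{reduced} if $a_j\neq1$ whenever $i_j=i_{j+1}$ and $\epsilon_j=-\epsilon_{j+1}$. We read the word as a path in $K$. A letter $g_i^{\pm1}$ is read between two elements $p$ and $pg_i$, in one direction or the other. We call $(p,i)$ its \emph{tile}, $p$ the \emph{label} and $pI_i$ the \emph{segment} of the tile.

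In a reduced word consecutive tiles are distinct; here we use $g_i\notin A\cup B$, which follows from (a). So their segments overlap in length at most $\lambda$, and the end of one is within $\lambda$ of the start of the next. At most $2\lambda$ of each segment can cancel at a junction. Since $Y$ is a tree, we obtain the following.

\begin{itemize}
\item[($*$)] Remove a length $3\lambda$ from both ends of the segment of each tile of a reduced word. What remains of these segments lies in order along a geodesic, with gaps of length at most $7\lambda$.
\end{itemize}

\noindent It follows that $F$ is free on the $g_i$, that $\langle A,F\rangle=A*F$ and $\langle B,F\rangle=B*F$, and that $(A*F)\cap B=C=(B*F)\cap A$. An element of $A*F$ is either conjugate in $A*F$ into $A$, or it is loxodromic. In the second case, repeating its cyclically reduced form gives a periodic reduced word whose tiles run along its axis. We call this its \emph{periodic word}. The same applies to $B*F$.

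\begin{lemma}\label{match}
Let each of $\gamma,\gamma'$ be a loxodromic element of $A*F$ or of $B*F$, and let $\gamma=h\gamma'h^{-1}$ with $h\in K$. Then $h$ carries the tiles along the axis of $\gamma'$ to those along the axis of $\gamma$. In particular, the periodic words of $\gamma$ and $\gamma'$ agree up to a shift.
\end{lemma}

\begin{proof}
We have two sequences of tiles along the axis of $\gamma$. By ($*$) and (a), each segment of either sequence overlaps some segment of the other in length greater than $\lambda$. By (b) the two tiles are equal. So the sequences coincide. They determine the letters $g_i^{\pm1}$ and the coefficients between them.
\end{proof}

\begin{prop}\label{fold}
Let $\Gamma$ be a lengthened stage. Suppose that we are given one of the following:
\begin{itemize}
\item[(I)] elements $x,y\in C$ which are primitive in $\Gamma$, with $x$ not conjugate to $y^{\pm1}$ in $\Gamma$;
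\item[(II)] a primitive element $f=vt^k$, with $v\in C$ and $k\geq1$, which is not conjugate to $t^k$.
\end{itemize}
Then there is an epimorphism from $\Gamma$ onto a stage $\Gamma'$ with the same base group and stable letter, fixing $K$ pointwise and fixing $t$, such that in $\Gamma'$ the element $x$ is conjugate to $y$, respectively $f$ is conjugate to $t^k$.
\end{prop}

\begin{proof}
We extend $\sigma$ to an isomorphism $\sigma':A'\to B'$ and let $\Gamma'$ be the resulting HNN extension of $K$. In case (I), apply Lemma \ref{generic} with $k=2$ and put
$$A'=A*\langle g_1xg_1^{-1}\rangle,\qquad B'=B*\langle g_2yg_2^{-1}\rangle,\qquad\sigma'(g_1xg_1^{-1})=g_2yg_2^{-1}.$$
In case (II), apply it with the given $k$ and put
$$A'=A*F,\qquad B'=B*F,\qquad\sigma'(g_i)=g_{i+1}\ \ (i<k),\qquad\sigma'(g_k)=g_1v.$$
This is an isomorphism because $v\in B$. In $\Gamma'$ we then have $t^kg_1t^{-k}=g_1v$, that is, $g_1^{-1}t^kg_1=f$. In both cases $\Gamma'$ is a quotient of $\Gamma$ with the required conjugacy. It remains to check (2) and (3).

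The subgroups $A'$ and $B'$ are proper. They are quasiconvex by Lemma \ref{generic}(c); in case (I) the normal form shows that they are undistorted in $A*F$ and $B*F$. An elliptic element of $A'$ is conjugate in $A'$ into $A$ or, in case (I), into the displayed cyclic factor. For a loxodromic element of $A'$, all tiles along the axis have their labels in $A'$. In case (I) this holds because the letters occur in subwords $g_1x^ng_1^{-1}$, whose two labels are the prefixes before and after the subword. The same is true of $B'$, so Lemma \ref{match} gives:
\begin{itemize}
\item[($**$)] if $H$ is $A'$ or $B'$, $h\in K$, and $H\cap hHh^{-1}$ contains a loxodromic element, then $h\in H$.
\end{itemize}
Now let $g\in K$ and $1\neq g^n\in H$. If $g^n$ is loxodromic, then $g\in H$ by ($**$). Otherwise $g^n$ is conjugate in $H$ into a free factor which is isolated in $K$, and again $g\in H$. This proves (2).

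To prove (3), consider an annulus of length $m$ for $\Gamma'$. By the description just given, $\sigma'$ and its inverse take elliptic elements to elliptic elements. So the elements of the annulus are all elliptic or all loxodromic.

\smallskip\noindent\emph{Elliptic annuli.} We may conjugate $\gamma_j$ and $\gamma_j'$ by corresponding elements of the associated subgroups, adjusting $h_{j-1}$ and $h_j$. So we may assume that every step is either \emph{old}, lying in $A$ and $B$, or \emph{new}, lying in the two cyclic factors of case (I). A run of old steps is an annulus for $\Gamma$ and has bounded length. It therefore suffices to show that there is at most one new step.

Suppose that steps $j<l$ are new and all steps between them are old. Then $\gamma_l=c\gamma_j'c^{-1}$ in $\Gamma$, where
$$c=h_{l-1}t^{\epsilon_{l-1}}h_{l-2}\cdots t^{\epsilon_{j+1}}h_j.$$
No non-trivial power of $x$ is conjugate in $\Gamma$ to a power of $y$. So $\gamma_j'$ and $\gamma_l$ lie in the same cyclic factor $Z$, and $\epsilon_l=-\epsilon_j$. As $Z$ is malnormal in $\Gamma$, we get $c\in Z\leq K$. If $l>j+1$ this contradicts Britton's lemma. If $l=j+1$ it contradicts the condition on $h_j$ in the definition of an annulus.

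\smallskip\noindent\emph{Loxodromic annuli.} By ($**$) all signs are equal. Reversing the annulus if necessary, we assume that they are positive. Then $\gamma_j'\in B'$ is conjugate in $K$ to $\gamma_{j+1}\in A'$, and by Lemma \ref{match} they have the same periodic word. In case (I) this is impossible, since one word involves only $g_2$ and the other only $g_1$. Hence $m=1$ in that case.

In case (II), the periodic word of $\gamma_1$ has a subword $g_i^{\epsilon}ag_j^{\epsilon'}$ with $(\epsilon,\epsilon')\neq(-1,1)$. We follow this subword through the annulus. Each step advances the indices cyclically and replaces the coefficient $a\in A$ by $tat^{-1}$, computed in $\Gamma$. The result is multiplied by $v$ on the left if the left neighbour was $g_k$, and by $v^{-1}$ on the right if the right neighbour was $g_k^{-1}$. After $k$ steps the indices are back where they started and $a$ has become $paq^{-1}$, where
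$$p=\begin{cases}t^{i-1}ft^{1-i}&\text{if }\epsilon=1,\\ t^k&\text{if }\epsilon=-1,\end{cases}\qquad\qquad q=\begin{cases}t^k&\text{if }\epsilon'=1,\\ t^{j-1}ft^{1-j}&\text{if }\epsilon'=-1.\end{cases}$$
Thus $p^naq^{-n}\in K$ holds in $\Gamma$ for $0\leq n\leq N=\lfloor m/k\rfloor$.

Let $u$ be the base vertex of $T$, and let $\kappa$ be an acylindricity constant for $T$. Then $aq^{-n}u=p^{-n}u$ for $0\leq n\leq N$, so $q^{-1}a^{-1}pa$ fixes $q^{-n}u$ for $1\leq n\leq N$. As $\phi(q)=k$, the vertices $q^{-1}u$ and $q^{-N}u$ are at distance at least $N-1$. Suppose that $N>\kappa$. Then $a^{-1}pa=q$.

If $\epsilon=\epsilon'$, this makes $f$ conjugate to $t^k$ in $\Gamma$, contrary to hypothesis. If $(\epsilon,\epsilon')=(1,-1)$, then $t^{1-i}at^{j-1}$ commutes with $f$ and so is a power of $f$. Its image under $\phi$ is $j-i$, and $|j-i|<k$. Hence $i=j$ and $a=1$, which is impossible in a reduced word. So $N\leq\kappa$, and $m$ is bounded.
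\end{proof}

\begin{cor}\label{limit}
There is a torsion-free group $G=\langle w,t\rangle$ with a homomorphism $\phi:G\to\Z$ such that $w\neq1$, $\phi(w)=0$, $\phi(t)=1$ and
\begin{itemize}
\item[(i)] $\ker\phi$ is locally linear;
\item[(ii)] $\langle w\rangle$ and $\langle t\rangle$ are malnormal and form a covering of $G$.
\end{itemize}
\end{cor}

\begin{proof}
The free group $\Gamma_0$ on $w$ and $t$ is a stage with base group $K_0=\langle w\rangle$ and trivial associated subgroups. Enumerate its elements as $z_0,z_1,\dots$. We define epimorphisms of stages $\Gamma_n\to\Gamma_{n+1}$ which preserve $t$ and $\phi$ and embed the base group $K_n$ in $K_{n+1}$, keeping $w$ primitive throughout.

First lengthen $\Gamma_n$. If the image of $z_n$ is already conjugate into $\langle w\rangle$ or $\langle t\rangle$, take this as $\Gamma_{n+1}$. Otherwise that image is a power of a primitive element $f$ with $k=\phi(f)\geq0$. Lengthen further, until a conjugate of $\{w,ft^{-k}\}$ by a power of $t$ lies in $C$. Apply Proposition \ref{fold} to the corresponding conjugates, using (I) for $f$ and $w$ if $k=0$, and (II) for $f$ if $k>0$. In $\Gamma_{n+1}$ the image of $z_n$ is conjugate into $\langle w\rangle$ or $\langle t\rangle$. The element $w$ is still primitive, since it is primitive in the base group and the base group is isolated.

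Let $G$ be the direct limit. It is torsion-free and covered by $\langle w\rangle$ and $\langle t\rangle$. These two subgroups are malnormal in every $\Gamma_n$, because $w$ and $t$ are primitive, and hence they are malnormal in $G$. Each $K_n$ embeds in $G$ and contains $t^jwt^{-j}$ for $0\leq j\leq n$. So $w\neq1$, and every finitely generated subgroup of $\ker\phi$ is conjugate into some $K_n$, which is linear by (H2).
\end{proof}

\section{The main results}

\noindent We need two more published results. A finitely generated linear group with a covering by virtually cyclic subgroups is virtually cyclic \cite[Theorem 2.11]{vpw2}. A group of type $\FP_2$ which maps onto $\Z$ is an HNN extension of a finitely generated subgroup of the kernel \cite[Theorem A]{bieristrebel}.

\begin{thm}\label{main}
Let $G\in\LL$ be of type $\FP_2$. If $G$ is the union of the conjugates of finitely many virtually cyclic subgroups, then $G$ is virtually cyclic. In particular, groups in $\LL$ of type $\UUFP_2$ are virtually cyclic.
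\end{thm}

\begin{proof}
We may assume that $G$ is infinite. By Lemma \ref{rank} it has an infinite linear quotient, and this quotient is virtually cyclic by \cite{vpw2}. So a subgroup $G_1$ of finite index maps onto $\Z$. The hypotheses pass to $G_1$, and by \cite{bieristrebel} it is an HNN extension of a finitely generated group $H\in\LL$. The extension is ascending by Lemma \ref{nonascending}, so $H$ is finite by Corollary \ref{ascending}. Then $G_1=H\rtimes\Z$ is virtually cyclic. The last statement follows from Lemma \ref{fpn} and the description of type $\UUFP_0$.
\end{proof}

\noindent The following consequence answers Question \ref{question}. Its second part settles \cite[Question B]{vpw2} for elementary amenable groups.

\begin{cor}\label{ea}
Let $G$ be an elementary amenable group of type $\FP_2$. If $G$ is of type $\UUFP_0$, then it is virtually cyclic. If $G$ has a covering by cyclic subgroups, then it is finite, infinite cyclic or infinite dihedral.
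\end{cor}

\begin{proof}
In both cases $G$ is virtually cyclic by Theorem \ref{main}. For the second statement use \cite[Theorem 1.1]{bcel}, by which an infinite residually finite group with a covering by cyclic subgroups is infinite cyclic or infinite dihedral.
\end{proof}

\begin{remark}
The first part of Corollary \ref{ea} does not depend on \cite{borisovsapir} or \cite{vpw2}. For elementary amenable groups one may replace linear groups by finitely generated virtually abelian groups in the definition of $\LL_\alpha$. The representation of Lemma \ref{rank} then has virtually abelian image, and the group $H/N$ of Proposition \ref{linearquotient} is virtually abelian. Its ascending HNN extension is finitely generated and virtually metabelian, hence residually finite.
\end{remark}

\begin{thm}\label{sharp}
There is a two-generator torsion-free (locally linear)-by-cyclic group of type $\UUFP_1$ which is not virtually cyclic.
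\end{thm}

\begin{proof}
Let $G$ be the group of Corollary \ref{limit}. It maps onto $\Z$ with infinite kernel, so it is not virtually cyclic. The subgroups $\langle w\rangle$ and $\langle t\rangle$ are a covering by malnormal subgroups, and $\phi$ shows that no conjugate of one meets the other non-trivially. Hence every non-trivial element fixes exactly one point of $G/\langle w\rangle\sqcup G/\langle t\rangle$, and Lemma \ref{fp1} applies.
\end{proof}

\noindent Thus type $\UUFP_n$ forces all groups in $\LL$ to be virtually cyclic precisely when $n\geq2$. We finish with the results on other families.

\begin{thm}\label{families}
Let $G$ be a virtually soluble group of type Bredon-$\FP_0$ for a family $\X$ containing all cyclic subgroups. Then some member of $\X$ has finite index in $G$, provided that one of the following holds:
\begin{itemize}
\item[(i)] the members of $\X$ are virtually polycyclic;
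\item[(ii)] $G$ is finitely generated and the members of $\X$ are locally virtually polycyclic;
\item[(iii)] $G$ is finitely generated and virtually nilpotent-by-polycyclic.
\end{itemize}
\end{thm}

\begin{proof}
Every subgroup of finite index in $G$ has a covering by members of $\X$. Take a soluble one and apply Corollary \ref{soluble} in cases (i) and (ii). In case (iii) take a nilpotent-by-polycyclic one and apply Proposition \ref{nilpotentbypoly}.
\end{proof}

\noindent The group of Proposition \ref{metabelian} is of type Bredon-$\FP_0$ for the family of subgroups conjugate into $MS$ or $Q$. So the extra hypotheses in Theorem \ref{families} cannot simply be omitted, even for finitely generated groups.

\begin{cor}
Let $G$ be an elementary amenable group of type Bredon-$\FP_\infty$ for a family $\X$ of virtually polycyclic subgroups containing all cyclic subgroups. Then some member of $\X$ has finite index in $G$.
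\end{cor}

\begin{proof}
By Lemma \ref{fpn} the group is of type $\FP_\infty$. It is therefore virtually soluble, see the proof of \cite[Corollary 5.8]{kmn}, and Theorem \ref{families}(i) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcel} Y. Barnea, R. Camina, M. Ershov and M. L. Lewis, \emph{On groups that can be covered by conjugates of finitely many cyclic or procyclic subgroups}, arXiv:2210.15746.

\bibitem{bf} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

\bibitem{bieristrebel} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem{borisovsapir} A. Borisov and M. Sapir, \emph{Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms}, Invent. Math. 160 (2005), 341--356.

\bibitem{chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

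\bibitem{dunwoody} M. J. Dunwoody, \emph{Folding sequences}, Geom. Topol. Monogr. 1 (1998), 139--158.

\bibitem{gitik} R. Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra 217 (1999), 65--72.

\bibitem{gw} J. R. J. Groves and J. S. Wilson, \emph{Soluble groups with a finiteness condition arising from Bredon cohomology}, Bull. London Math. Soc. 45 (2013), 89--92.

\bibitem{haglundwise} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{jategaonkar} A. V. Jategaonkar, \emph{Integral group rings of polycyclic-by-finite groups}, J. Pure Appl. Algebra 4 (1974), 337--343.

\bibitem{jpl} D. Juan-Pineda and I. J. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006), 135--145.

\bibitem{kapovich1} I. Kapovich, \emph{A non-quasiconvexity embedding theorem for hyperbolic groups}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 461--486.

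\bibitem{kapovich2} I. Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. 11 (2001), 185--216.

\bibitem{kmn} D. H. Kochloukova, C. Mart\'inez-P\'erez and B. E. A. Nucinkis, \emph{Cohomological finiteness conditions in Bredon cohomology}, Bull. London Math. Soc. 43 (2011), 124--136; revised version, arXiv:0903.4079.

\bibitem{klm} P. H. Kropholler, P. A. Linnell and J. A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. 104 (1988), 675--684.

\bibitem{olshanskii} A. Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, Dordrecht, 1991.

\bibitem{oos} A. Yu. Ol'shanskii, D. V. Osin and M. V. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem{osin} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39.

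\bibitem{vpw1} T. von Puttkamer and X. Wu, \emph{On the finiteness of the classifying space for the family of virtually cyclic subgroups}, Groups Geom. Dyn. 13 (2019), 707--729; arXiv:1607.03790.

\bibitem{vpw2} T. von Puttkamer and X. Wu, \emph{Linear groups, conjugacy growth, and classifying spaces for families of subgroups}, Int. Math. Res. Not. (2019), 3130--3168; arXiv:1704.05304.

\bibitem{roseblade} J. E. Roseblade, \emph{Applications of the Artin--Rees lemma to group rings}, Symposia Math. 17 (1976), 471--478.

\bibitem{varshavsky} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. 27 (2018), 1--20.

\bibitem{wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
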